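\documentclass[10pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\title{Positive solutions to mixed-diffusion bistable equations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bonheure, F\"oldes, and Salda\~na on positive solutions of $\Delta^2u-\beta\Delta u=u-u^3$ with Navier boundary conditions. One minimization and one use of the Cauchy--Schwarz inequality replace bifurcation theory and the spectral theory of cooperative systems, and give uniqueness and stability also for some $\beta<\sqrt8$. A separate argument shows that a positive solution exists for every $\beta>0$ at which the zero solution is unstable.
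\end{abstract}

\section{Introduction}
This note is concerned with positive solutions of the Navier problem
\begin{equation}\label{efk}
\begin{aligned}
 \Delta^2 u - \beta \Delta u &= u-u^3 &&\quad \text{ in }\Omega,\\
 u=\Delta u&=0 &&\quad \text{ on }\partial \Omega.
\end{aligned}
\end{equation}
Throughout, $\beta>0$ and $\Omega\subset\R^N$, $N\geq1$, is a smooth bounded domain or a hyperrectangle, that is, a product of bounded open intervals.

Solutions of \eqref{efk} are equilibria of the extended Fisher--Kolmogorov model of Dee and van Saarloos \cite{DS}. For the second order equation $-\Delta u=u-u^3$ with Dirichlet conditions, a positive solution exists exactly when zero is unstable, and it is then unique, see \cite{Be}. The fourth-order equation behaves in a similar way on the real line if $\beta\geq\sqrt8$, while for smaller $\beta$ solutions may oscillate around $\pm1$, see \cite{PT}. In higher dimensions, bounded domains were treated by Bonheure, F\"oldes, and Salda\~na \cite{BFS}, and the whole space by Bonheure and Hamel \cite{BH}.

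\medbreak

We use the terminology of \cite{BFS}. Put $H:=H^2(\Omega)\cap H^1_0(\Omega)$ and
\[
J_\beta(v):=\int_\Omega\Big(\frac{|\Delta v|^2}{2}+\beta\frac{|\nabla v|^2}{2}+\frac{v^4}{4}-\frac{v^2}{2}\Big)\,dx\in(-\infty,\infty],\qquad v\in H.
\]
A function $u\in H$ is a \emph{weak solution} if, for all $v\in H$, the product $u^3v$ is integrable and
\[
\int_\Omega \Delta u\Delta v+\beta\nabla u\cdot\nabla v+(u^3-u)v\,dx=0.
\]
It is \emph{strictly stable} if
\[
J_\beta''(u)[v,v]=\int_\Omega|\Delta v|^2+\beta|\nabla v|^2+(3u^2-1)v^2\,dx>0\qquad\text{for all }v\in H\setminus\{0\}.
\]
A solution is \emph{classical} if $u\in C^4(\Omega)$ and both $u$ and $\Delta u$ lie in $C_0(\overline\Omega)$, the space of continuous functions on $\overline\Omega$ with zero boundary values. We write $\lambda_1$ for the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$, and
\[
\bar\beta:=\frac{1-\lambda_1^2}{\lambda_1},\qquad M_\beta:=\frac1{\beta^2}\Big(\frac{4+\beta^2}{3}\Big)^{\frac32},\qquad K_0:=\sqrt{\frac{8}{\sqrt{27}-2}}\approx1.58.
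\]
Our purpose is to give a simple proof of the main result of \cite{BFS}.

\begin{theorem}[{\cite[Theorem 1.1]{BFS}}]\label{main}
If $\lambda_1^2+\beta\lambda_1\geq1$, then \eqref{efk} has no weak solution other than $u\equiv0$. If
\begin{equation}\label{unstable}
\lambda_1^2+\beta\lambda_1<1,
\end{equation}
that is, if $\beta<\bar\beta$, then the following holds.
\begin{enumerate}
\item[1)] For some $\varepsilon>0$, a positive classical solution exists whenever $\beta\in(\bar\beta-\varepsilon,\bar\beta)$.
\item[2)] If $\beta\geq K_0$, then there is a positive classical solution with $u\leq M_\beta$ and $\Delta u<\frac\beta2u$ in $\Omega$.
\item[3)] If $\beta\geq\sqrt8$, then there is exactly one positive solution. It is strictly stable and $u\leq1$ in $\Omega$.
\end{enumerate}
\end{theorem}

In \cite{BFS} the three parts are obtained by different methods. Part 1) rests on the Crandall--Rabinowitz theorem \cite{CR}, and part 2) on a truncated functional. Stability is deduced from a priori bounds for all positive solutions and from the principal eigenvalue theory for cooperative systems \cite{Sw,MS}. Uniqueness is proved by continuation of the bifurcation branch, or by a shorter argument due to Weth \cite[Remark 6.5]{BFS} which relies on the same eigenvalue theory. We are not aware of a later proof.

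Here all three parts come from one function. With $L:=-\Delta+\frac\beta2$ and $c^2:=1+\frac{\beta^2}4$ the equation reads $L^2u=(c^2-u^2)u$. We cut off the right-hand side where it becomes negative and minimize. This produces a positive function $u$, which solves \eqref{efk} as soon as $u\leq c$. That bound follows from the maximum principle if $\beta\geq K_0$, and from testing with $u$ if $\beta$ is near $\bar\beta$. The same bound and the Cauchy--Schwarz inequality for the positive operator $L^{-1}$ give
\begin{equation}\label{key}
\int_\Omega(c^2-u^2)v^2\,dx\leq\int_\Omega|Lv|^2\,dx\qquad\text{for all }v\in H,
\end{equation}
and both stability and uniqueness follow from \eqref{key}. We need no bifurcation, no eigenvalue problem other than that of $-\Delta$, no a priori bound for other solutions, and no boundary point lemma. In particular, corners require no separate argument.

Several ingredients are borrowed. The factorization and the resulting upper bounds appear in \cite[Lemma 2.1]{BFS} and \cite[Lemma 3.1]{BH}, and our cut-off is a variant of the one in \cite[Section 5]{BFS}. For $\beta\geq\sqrt8$, inequality \eqref{key} is \cite[Proposition 6.2]{BFS}, and the passage from \eqref{key} to uniqueness is Weth's. Our proof of \eqref{key} is the classical Schur test \cite[Theorem 5.2]{HS}. For compactly supported $v$, inequalities of this kind also follow from Dunninger's Picone identity \cite{Du}, as shown by Dwivedi and Tyagi \cite[Section 4]{DT}. What we add is that the cut-off minimizer also covers part 1), and that the Schur test can take the place of the spectral theory. All these steps are proved below.

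\medskip

Uniqueness and stability for $\beta<\sqrt8$ were left open in \cite{BFS}. The same proof settles them in part of that range.

\begin{theorem}\label{extension}
Assume \eqref{unstable}, and let $\beta\geq K_0$ or $\beta\in(\bar\beta-\varepsilon,\bar\beta)$ with $\varepsilon=\varepsilon(\Omega)>0$ small. Then \eqref{efk} has exactly one positive weak solution $u$. It is classical and strictly stable, and $\pm u$ are the only global minimizers of $J_\beta$ in $H$.
\end{theorem}

Our last result is not needed for Theorem \ref{main}. It shows that in part 1) one may take $\varepsilon=\bar\beta$.

\begin{theorem}\label{all}
For every $\beta>0$ satisfying \eqref{unstable}, problem \eqref{efk} has a classical solution with $0<u\leq\sqrt2$ and $|\Delta u|^2\leq u^2-\frac12u^4$ in $\Omega$.
\end{theorem}

The proof applies the method of convex invariant sets of Weinberger \cite{We} and Amann \cite{Am} to the region inside a homoclinic loop of the Duffing equation. The bound $\sqrt2$ is the one known for bounded solutions on the real line, see \cite[Section 3]{BH}.

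\medskip

Section \ref{s:aux} collects the linear facts that we use. The solution is constructed in Section \ref{s:ex}, and the proof of Theorems \ref{main} and \ref{extension} is completed in Section \ref{s:stab}. Section \ref{s:all} is devoted to Theorem \ref{all}. For $\beta<K_0$ away from $\bar\beta$, we do not know whether the positive solution is unique or minimizes $J_\beta$.

\section{Auxiliary lemmas}\label{s:aux}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and set
\[
a:=\frac\beta2,\qquad c:=\sqrt{1+a^2},\qquad L:=-\Delta+a,\qquad \delta:=c^2-(\lambda_1+a)^2=1-\lambda_1^2-\beta\lambda_1.
\]
Thus \eqref{unstable} means $\delta>0$. After an integration by parts, the weak form of \eqref{efk} becomes
\begin{equation}\label{weak}
\int_\Omega Lu\,Lv\,dx=\int_\Omega(c^2u-u^3)v\,dx\qquad\text{for all }v\in H.
\end{equation}
Let $\varphi_1\in H\cap L^\infty(\Omega)$ be a positive eigenfunction for $\lambda_1$. The only elliptic theory we quote is the following textbook material on the second order operator $L$.

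\begin{lemma}\label{linear}
The operator $L:H\to L^2(\Omega)$ is an isomorphism, $\|Lv\|_2\geq(\lambda_1+a)\|v\|_2$ for $v\in H$, and $G:=L^{-1}$ is symmetric on $L^2(\Omega)$. Moreover, for $h\in L^\infty(\Omega)$,
\begin{enumerate}
\item[i)] $Gh\in C^1(\Omega)\cap C_0(\overline\Omega)$, and $Gh\in C^{k+2,\alpha}_{loc}(\Omega)$ if $h\in C^{k,\alpha}_{loc}(\Omega)$ with $k\geq0$, $0<\alpha<1$;
\item[ii)] if $h\geq0$ and $h\not\equiv0$, then $0<Gh\leq\|h\|_\infty/a$ in $\Omega$;
\item[iii)] $\|Gh\|_\infty\leq C\|h\|_{N+4}$, where $C$ depends only on $\Omega$.
\end{enumerate}
\end{lemma}

See \cite[Theorems 8.1, 8.12, 8.16, 8.19, 8.29, 9.19, and Section 8.11]{GT}, and \cite[Theorem 3.2.1.2]{Gr} for $H^2$ regularity in convex domains. The constant in iii) does not depend on $\beta$ because $|Gh|\leq(-\Delta)^{-1}|h|$.

\begin{lemma}\label{classical}
A bounded function $u$ is a classical solution of \eqref{efk} if and only if $u=G^2(c^2u-u^3)$. In that case it is also a weak solution.
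\end{lemma}

\begin{proof}
Put $h:=c^2u-u^3$. If $u=G^2h$, then $u$ and $Lu=Gh$ belong to $C^1(\Omega)\cap C_0(\overline\Omega)$. Hence $h\in C^1(\Omega)$, and applying Lemma \ref{linear} i) twice gives $u\in C^4(\Omega)$. So $u$ is a classical solution.

Conversely, if $u$ is a classical solution, then $Lu-Gh$ lies in $C_0(\overline\Omega)$ and is annihilated by $L$, so it vanishes by the maximum principle. For the same reason $u-G^2h=0$. Finally, \eqref{weak} follows from $Lu=Gh$ and the symmetry of $G$.
\end{proof}

\section{Existence of positive solutions}\label{s:ex}

Let $f(s):=c^2s-s^3$ for $s\in[0,c]$ and $f(s):=0$ otherwise. Then $f$ is continuous and
\[
0\leq f\leq f(c/\sqrt3)=\frac{2c^3}{\sqrt{27}}=a^2M_\beta.
\]

\begin{proposition}\label{existence}
If $\delta>0$, then there is $u\in H$ with $u=G^2f(u)$, $0<u\leq M_\beta$, and $Lu>0$ in $\Omega$. Moreover,
\begin{enumerate}
\item[i)] $u\leq c$ if $\beta\geq K_0$;
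\item[ii)] $u\leq1$ if $\beta\geq\sqrt8$;
\item[iii)] $\|u\|_\infty\to0$ as $\beta\uparrow\bar\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
The primitive $F(s):=\int_0^sf(t)\,dt$ is bounded and Lipschitz. Therefore
\[
E(v):=\int_\Omega\frac{|Lv|^2}2-F(v)\,dx
\]
is coercive and weakly lower semicontinuous on $H$, and it has a minimizer $u$. For small $t>0$ we have $E(t\varphi_1)=-\frac\delta2t^2\|\varphi_1\|_2^2+\frac14t^4\|\varphi_1\|_4^4<0$, so $u\not\equiv0$. The Euler--Lagrange equation is
\begin{equation}\label{EL}
\int_\Omega Lu\,Lv\,dx=\int_\Omega f(u)v\,dx\qquad\text{for all }v\in H.
\end{equation}
Taking $v=Gh$ with $h\in L^2(\Omega)$ arbitrary, we find $Lu=Gf(u)$. In particular $f(u)\not\equiv0$, and Lemma \ref{linear} ii) gives
\begin{equation}\label{sup}
Lu>0\quad\text{and}\quad 0<u\leq\frac{\|f(u)\|_\infty}{a^2}\leq M_\beta\qquad\text{in }\Omega.
\end{equation}

i) The inequality $M_\beta\leq c$ reads $2(1+a^2)\leq\sqrt{27}\,a^2$, which is $\beta\geq K_0$.

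ii) Let $s$ be the value of $u$ at a maximum point of $f(u)$. By \eqref{sup}, $a^2s\leq a^2\|u\|_\infty\leq f(s)$. Since $f(t)<a^2t$ for $t>1$, this forces $s\leq1$. Now $\beta\geq\sqrt8$ means $c^2\geq3$, so $f$ is increasing on $[0,1]$ and $a^2\|u\|_\infty\leq f(1)=a^2$.

iii) Put $m:=\min\{u,c\}$, so that $f(u)=(c^2-m^2)u\leq c^2m$. Choosing $v=u$ in \eqref{EL} we obtain
\[
\int_\Omega m^4\,dx\leq\int_\Omega m^2u^2\,dx=c^2\|u\|_2^2-\|Lu\|_2^2\leq\delta\|u\|_2^2\leq\delta M_\beta^2|\Omega|.
\]
Hence, by Lemma \ref{linear} ii) and iii),
\[
\|u\|_\infty\leq\frac1a\|Gf(u)\|_\infty\leq\frac{Cc^2}a\|m\|_{N+4}\leq\frac{Cc^2}a\big(c^N\delta M_\beta^2|\Omega|\big)^{\frac1{N+4}}.
\]
As $\beta\uparrow\bar\beta$, we have $\delta\to0$, while $1/a$, $c$, and $M_\beta$ remain bounded.
\end{proof}

\section{Stability and uniqueness of positive solutions}\label{s:stab}

\begin{theorem}\label{stability}
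Let $u$ be a classical solution of \eqref{efk} with $0<u\leq c$ in $\Omega$. Then $u$ is strictly stable, it is the only positive weak solution, and $\pm u$ are the only global minimizers of $J_\beta$ in $H$.
\end{theorem}

We derive this from inequality \eqref{key}, which we prove first.

\begin{proposition}\label{schur}
For $u$ as in Theorem \ref{stability} and every $v\in H$,
\[
Q(v):=\int_\Omega|Lv|^2-(c^2-u^2)v^2\,dx\geq0.
\]
\end{proposition}

\begin{proof}
Put $q:=c^2-u^2\geq0$ and $w:=G(qu)$. By Lemma \ref{classical} we have $Gw=u$, so $qu\not\equiv0$ and $w>0$ in $\Omega$. By density we may assume that $v=Gh$ with $h\in C_c(\Omega)$, and then $h^2/w$ is bounded. For each $t\in\R$, applying $G$ to the inequality $t^2w-2th+h^2/w\geq0$ gives
\[
t^2u-2tv+G(h^2/w)\geq0\qquad\text{at every point of }\Omega.
\]
Therefore $v^2\leq u\,G(h^2/w)$, and the symmetry of $G$ yields
\[
\int_\Omega qv^2\,dx\leq\int_\Omega qu\,G(h^2/w)\,dx=\int_\Omega G(qu)\,\frac{h^2}w\,dx=\int_\Omega h^2\,dx=\int_\Omega|Lv|^2\,dx.\qedhere
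\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
For $v\in H\setminus\{0\}$ we have $J_\beta''(u)[v,v]=Q(v)+2\int_\Omega u^2v^2\,dx>0$.

Let $\tilde u$ be a positive weak solution and $z:=\tilde u-u$. Subtract the equations \eqref{weak} for $\tilde u$ and $u$, and test with $z$. Since $\tilde u^3-u^3=(\tilde u^2+\tilde uu+u^2)z$, the result is
\[
Q(z)+\int_\Omega\tilde u(\tilde u+u)z^2\,dx=0.
\]
Both terms are nonnegative, so $z\equiv0$.

Finally, $Q(u)=0$ by \eqref{weak}, and expanding the square gives
\[
J_\beta(v)-J_\beta(u)=\frac12Q(v)+\frac14\int_\Omega(v^2-u^2)^2\,dx\geq0\qquad\text{for all }v\in H.
\]
Equality implies that $v/u\in H^1_{loc}(\Omega)$ takes only the values $\pm1$, and so it is constant.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{extension}]
If $\delta\leq0$ and $u$ is a weak solution, then \eqref{weak} with $v=u$ gives $\|u\|_4^4=c^2\|u\|_2^2-\|Lu\|_2^2\leq\delta\|u\|_2^2\leq0$. Thus $u\equiv0$.

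Let $\delta>0$ and take $u$ from Proposition \ref{existence}. By i) and iii), there is $\varepsilon\in(0,\bar\beta)$ such that $u\leq c$ whenever $\beta\geq K_0$ or $\beta\in(\bar\beta-\varepsilon,\bar\beta)$. For these $\beta$ we have $f(u)=c^2u-u^3$, so $u$ is a positive classical solution by Lemma \ref{classical}. It satisfies $u\leq M_\beta$ and $\frac\beta2u-\Delta u=Lu>0$. This proves 1) and 2). Theorem \ref{stability} applies to $u$ and gives Theorem \ref{extension}. Since $\sqrt8>K_0$ and classical solutions are weak solutions, part 3) follows from Theorem \ref{extension} and Proposition \ref{existence} ii).
\end{proof}

\section{Positive solutions for every $\beta$}\label{s:all}

This section is independent of Sections \ref{s:ex} and \ref{s:stab}. With $U=(u,-\Delta u)$, problem \eqref{efk} becomes the system
\[
-\Delta U=V(U)\ \text{ in }\Omega,\qquad U=0\ \text{ on }\partial\Omega,\qquad\text{where }V(s,t):=(t,\,s-s^3-\beta t).
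\]
We look for a solution with values in the compact set
\[
\Sigma:=\big\{(s,t)\in\R^2:\ s\geq0,\ t^2\leq s^2-\tfrac12s^4\big\}.
\]
This set is convex, because $\psi(s):=s(1-\frac12s^2)^{1/2}$ satisfies $\psi''(s)=\frac s2(s^2-3)(1-\frac12s^2)^{-3/2}<0$ on $(0,\sqrt2)$. The nearest point projection $P:\R^2\to\Sigma$ is therefore Lipschitz, and
\begin{equation}\label{proj}
(Z-PZ)\cdot(Y-PZ)\leq0\qquad\text{for all }Z\in\R^2,\ Y\in\Sigma.
\end{equation}

\begin{lemma}\label{inward}
For every $Z\in\R^2$ we have $(Z-PZ)\cdot V(PZ)\leq0$.
\end{lemma}

\begin{proof}
Let $Y=(s,t)$ solve $\dot Y=V(Y)$ with $Y(0)=PZ$. The derivative of $t^2-s^2+\frac12s^4$ along $Y$ is $-2\beta t^2$, so this quantity remains nonpositive. Hence $s$ can vanish only at the origin, which is an equilibrium. Thus $Y$ stays in $\Sigma$ for positive times. Insert $Y$ in \eqref{proj} and differentiate at time zero.
\end{proof}

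\begin{proof}[Proof of Theorem \ref{all}]
To exclude the zero solution, we let the boundary value depend on the unknown. Note that $0<\delta<1$. For $U=(u,v)\in C(\overline\Omega;\R^2)$ put
\[
\eta:=\max\{\sqrt\delta-\|u\|_\infty,0\},\qquad B:=(\eta,0)\in\Sigma,\qquad T(U):=B+G\big(V(PU)+aPU-aB\big).
\]
The argument of $G$ is bounded independently of $U$, and $G$ is compact on $C(\overline\Omega)$ by the global H\"older estimate \cite[Theorem 8.29]{GT}. So $T$ is continuous with relatively compact range, and Schauder's theorem gives a fixed point $U$. By Lemma \ref{linear} i), $U\in C^{2,\alpha}_{loc}(\Omega;\R^2)$ and
\[
-\Delta U=V(PU)-a(U-PU)\ \text{ in }\Omega,\qquad U=B\ \text{ on }\partial\Omega.
\]

We claim that $U$ takes values in $\Sigma$. Otherwise $|U-PU|$ has a positive maximum at some $x_0\in\Omega$. Put $\nu:=U(x_0)-PU(x_0)$. By \eqref{proj},
\[
\nu\cdot U=\nu\cdot(U-PU)+\nu\cdot PU\leq|\nu|^2+\nu\cdot PU(x_0)=\nu\cdot U(x_0)\qquad\text{in }\Omega.
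\]
Thus $x_0$ is a maximum point of $\nu\cdot U$, and Lemma \ref{inward} gives the contradiction $0\leq-\Delta(\nu\cdot U)(x_0)\leq-a|\nu|^2$. Hence $PU=U$ and $-\Delta U=V(U)$.

Next we show that $\eta=0$. Since $u-\eta$ and $v$ belong to $H$, testing the two equations with $\varphi_1$ gives
\[
\lambda_1\int_\Omega(u-\eta)\varphi_1\,dx=\int_\Omega v\varphi_1\,dx,\qquad(\lambda_1+\beta)\int_\Omega v\varphi_1\,dx=\int_\Omega(u-u^3)\varphi_1\,dx.
\]
As $\lambda_1(\lambda_1+\beta)=1-\delta$, these combine to
\[
\int_\Omega(u^2-\delta)u\varphi_1\,dx=(1-\delta)\,\eta\int_\Omega\varphi_1\,dx.
\]
If $\eta>0$, then $0\leq u<\sqrt\delta$, so the left-hand side is nonpositive and the right-hand side is positive. Therefore $\eta=0$, which means that $U=0$ on $\partial\Omega$ and $\|u\|_\infty\geq\sqrt\delta$.

Since $-\Delta u=v\in C^{2,\alpha}_{loc}(\Omega)$, the function $u$ is a nontrivial classical solution of \eqref{efk}. From $U\in\Sigma$ we get $0\leq u\leq\sqrt2$ and $|\Delta u|^2\leq u^2-\frac12u^4$. In particular $-\Delta u+u\geq0$, and $u>0$ in $\Omega$ by the strong maximum principle.
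\end{proof}

\end{document}
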